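\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{Bogomolov}{Geometric Bogomolov Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\alg}[1]{\overline{#1}}
\newcommand{\agam}{\alg{\Gamma}}
\newcommand{\KG}{K_{\Gamma}}

\title[Effective Geometric Bogomolov Conjecture]{A Short Proof of the Effective\\ Geometric Bogomolov Conjecture for Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faber proved an effective Bogomolov Conjecture for curves of genus at most $4$ over function fields of characteristic zero by bounding Zhang's graph invariant $\varphi$ with a computer. Cinkir then treated every genus through a detailed study of the tau constant. We obtain the required bound from one auxiliary function on the graph, used once as a lower bound for the effective resistance and once as a test function in the Dirichlet integral. The argument gives Faber's constant in genus $2$, improves his constants in genus $3$ and $4$, and applies unchanged in higher genus.
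\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Conjecture and the Result}

Let $K$ be the function field of a smooth proper connected curve $Y$ over an algebraically closed field $k$ of characteristic zero. Throughout, $C/K$ is a smooth proper geometrically connected curve of genus $g\geq 2$, and $\hat h$ is the N\'eron--Tate height on $\Jac(C)(\alg K)$ attached to $\Theta+[-1]^*\Theta$, normalized relative to $K$. For $D$ in the set $\Div^1(\alg C)$ of degree-$1$ divisors on $\alg C=C_{\alg K}$, put
\[
 a'(D)=\sup_{S}\ \inf_{x\in C(\alg K)\smallsetminus S}\hat h\big([x]-D\big),
\]
where $S$ runs through the finite subsets of $C(\alg K)$. We say that $C$ is \textbf{constant} if $\alg C$ can be defined over $k$.

\begin{Bogomolov}
Unless $C$ is constant, the numbers $a'(D)$ have a positive lower bound independent of $D$.
\end{Bogomolov}

Our purpose is to give a short proof of the following theorem, which is due to Faber \cite{Faber} for $g\leq 4$ and to Cinkir \cite{Cinkir} in general.

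\begin{thm}\label{Thm: Imprecise}
The conjecture holds, and a lower bound can be read off from a semistable model of $C$.
\end{thm}

\subsection{The Explicit Bound and Earlier Work}

Choose an extension $K'/K$ of finite degree $d$ over which $C$ has semistable reduction, and let $f:X'\to Y'$ be the minimal regular model of $C_{K'}$. A node of a fiber has \textbf{type $0$} if normalizing it leaves the fiber connected. It has \textbf{type $i$}, with $0<i\leq g/2$, if normalizing it splits the fiber into curves of arithmetic genera $i$ and $g-i$. Write $\delta_i$ for the number of nodes of type $i$ in all the fibers of $f$.

\begin{thm}\label{Thm: Main}
Set
\[
 c(2)=\frac1{27},\qquad c(g)=\frac{g-1}{6(3g+1)}\quad (g\geq 3).
\]
Then
\[
 \inf_{D\in\Div^1(\alg C)}a'(D)\ \geq\ \frac{1}{2d(2g+1)}
 \bigg(c(g)\,\delta_0+\sum_{0<i\leq g/2}\frac{2i(g-i)}{g}\,\delta_i\bigg).
\]
If $f$ is smooth and $C$ is not constant, then the infimum is at least $\dfrac{3}{d(g-1)}$.
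\end{thm}

Theorem~\ref{Thm: Imprecise} follows, since either $f$ is smooth or some $\delta_i$ is positive. Faber's main theorem \cite[Thm.~1.2]{Faber} is this statement for $g=2,3,4$ with the constants $\frac1{27},\frac2{81},\frac1{36}$; ours are $\frac1{27},\frac1{30},\frac1{26}$. (In the smooth case, the necessary hypothesis that $C$ is not constant appears in his proof.) Moreover $c(g)\geq (g-1)/(27g)$ for every $g$, so Theorem~\ref{Thm: Main} also contains \cite[Conj.~1.3]{Faber}.

The earlier results closest to ours are the following.

\begin{enumerate}
\item (Par\v{s}in, \cite{Parshin}) A smooth family with nonconstant generic fiber satisfies $\omega_{X'/Y'}^2\geq 12$. Together with \cite{Zhang93}, this settles the smooth case.

\item (Moriwaki, \cite{Moriwaki}; Yamaki, \cite{Yamaki02,Yamaki08}) Explicit bounds hold in genus $2$, in genus $3$, and for hyperelliptic curves.

\item (Zhang, \cite{Zhang93,Zhang10}) The numbers $a'(D)$ are bounded below in terms of an invariant $\varphi$ of the reduction graphs. Zhang conjectured a lower bound for $\varphi$. Establishing it is the task of \cite{Faber}, of \cite{Cinkir}, and of this paper.

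\item (Faber, \cite{Faber}) The bound for $\varphi$ holds when $g\leq 4$. The proof shows that $\varphi$ is continuous under edge contraction, reduces to eight cubic graphs, and verifies a polynomial inequality for each of them by computer.

\item (Cinkir, \cite{Cinkir}) The bound for $\varphi$ holds in every genus, with the constant $\frac{(g-1)^2}{2g(7g+5)}$ for $g\geq4$. The proof passes to graphs without vertex weights, writes $\varphi$ in terms of the tau constant of Baker and Rumely \cite{BR}, and estimates sums of circuit quantities over edges and vertices, building on \cite{CinkirOps,CinkirConn}. The sharp constant $\frac{17}{288}$ for $g=3$ is obtained in \cite{Cinkir3}.
\end{enumerate}

Cinkir's constants are larger than ours for $g=3$ and $g\geq 6$, and smaller for $g=4,5$. What we offer is the proof. It needs no computer, no reduction to cubic or unweighted graphs, no count of vertices or edges, and no prior lower bound for the tau constant. Individual graphs appear only in a few lines at the end, where the constant in genus $2$ is raised from $\frac1{42}$ to $\frac1{27}$.

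\subsection{Idea of the Proof}

Separating edges contribute to $\varphi$ in an explicit way, so consider a graph of total length $\ell$ that has none. Cut it at a point $x$, hold the two new ends at voltages $0$ and $1$, and let $t$ be the resulting voltage. The function $t(1-t)$ vanishes at both ends, so it is continuous on the uncut graph. Its value at a point $y$, integrated over $x$, is a number $u$ that does not depend on $y$. Comparing $t(1-t)$ with the effective resistance, and then using it as a test function, we find
\[
 g\varphi\geq \frac g2\,\ell-(2g+1)u
 \qquad\text{and}\qquad
 \varphi\geq u-\frac{\ell}{6}.
\]
Since $u$ occurs with opposite signs, we can eliminate it without knowing anything about its size.

Several ingredients are known. One has $u=\ell/4-\tau$, where $\tau$ is the tau constant, and the independence of $y$ is \cite[Lem.~14.4]{BR}. The circuit reduction in \S\ref{Sec: Cut} is the one used in \cite{CR,Cinkir}. The first inequality above is equivalent to Cinkir's bound for Zhang's invariant $\lambda$ (Remark~\ref{Rem: lambda}), and our proof of it is a condensed form of his circuit argument. We have not found the second inequality, or this use of $t(1-t)$, in the literature. On Riemann surfaces, Wilms \cite{Wilms} has recently bounded the archimedean $\varphi$ by expanding a nonnegative Dirichlet integral, with test functions that come from the osculating flag.

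In \S\ref{Sec: Graphs} we fix notation, and in \S\ref{Sec: Reduction} we pass from curves to graphs, quoting the same theorems of Zhang and Par\v{s}in as \cite{Faber} does. The bound for $\varphi$ is proved in full in \S\S\ref{Sec: Cut}--\ref{Sec: Proof}.

\section{Polarized Metric Graphs and the Invariant $\varphi$}\label{Sec: Graphs}

\subsection{Polarized Metric Graphs}

A \textbf{metric graph} $\Gamma$ is a finite connected graph, with loops and multiple edges allowed, in which each edge $e$ is an interval of length $\ell(e)>0$. We subdivide edges freely. Write $dx$ for length measure, $\ell$ for the total length, $v(p)$ for the valence of a point, and $b_1(\Gamma)$ for the first Betti number.

A \textbf{pm-graph} $\agam=(\Gamma,q)$ is a metric graph with a function $q:\Gamma\to\mathbb Z_{\geq0}$, supported on the vertices, for which the canonical divisor
\[
 \KG=\sum_p\big(2q(p)+v(p)-2\big)\,\delta_p
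\]
is effective. Here $\delta_p$ is the unit mass at $p$, so that divisors are viewed as measures. The \textbf{genus} is $g=b_1(\Gamma)+\sum_p q(p)$, and $\KG$ has mass $2g-2$.

An edge is a \textbf{bridge} if removing its interior disconnects $\Gamma$. If the two sides have genera $i\leq g-i$, the bridge has \textbf{type $i$}. The masses of $\KG$ on the two sides are then $2i-1$ and $2(g-i)-1$; in particular $i\geq1$. All other edges have \textbf{type $0$}. Let $\ell_i(\agam)$ be the total length of the edges of type $i$.

\subsection{Resistance and the Admissible Measure}

Functions on $\Gamma$ will be continuous and piecewise smooth. The Laplacian is the measure $\Delta h=-h''dx-\sum_p\sigma_p(h)\delta_p$, where $\sigma_p(h)$ is the sum of the outgoing slopes of $h$ at $p$. Integration by parts gives
\begin{equation}\label{Eq: Green}
 \int_\Gamma h_1'h_2'\,dx=\int_\Gamma h_1\,\Delta h_2 .
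\end{equation}
Thus $\Delta h$ has mass $0$, and it vanishes only when $h$ is constant.

Regard $\Gamma$ as an electrical network in which resistance equals length, and let $r(x,y)$ be the effective resistance between $x$ and $y$. A measure in place of an argument means integration; for example, $r(x,\mu)=\int r(x,y)\,d\mu(y)$.

Cutting $\Gamma$ at an interior point $x$ of an edge $e$ creates two ends $x^-$ and $x^+$. Let $\rho(x)$ be the effective resistance between them in the cut graph. It is $\ell(e)$ plus the resistance between the endpoints of $e$ in the rest of the graph, so it is constant along $e$, and infinite exactly when $e$ is a bridge. Define
\[
 \nu=\frac{dx}{\rho(x)},\qquad \mu_0=\nu+\sum_p\Big(1-\frac{v(p)}2\Big)\delta_p .
\]
We use the standard formula for the Laplacian of the resistance (\cite[Thm.~2.11]{CR}, \cite[Thm.~14.1]{BR}):
\begin{equation}\label{Eq: Laplacian}
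 \Delta_x\, r(x,y)=2\mu_0-2\delta_y\qquad(y\in\Gamma).
\end{equation}
It shows that $\mu_0$ has mass $1$, or equivalently that $\nu(\Gamma)=b_1(\Gamma)$. Zhang's \textbf{admissible measure} \cite{Zhang93} on a pm-graph of genus $g$ is the probability measure $\mu$ given by
\begin{equation}\label{Eq: mu}
 g\mu=\nu+\sum_p q(p)\delta_p=\mu_0+\tfrac12\KG .
\end{equation}
Note that $0\leq\nu\leq g\mu$.

\subsection{The Invariant $\varphi$}

Put $A=g\,r(\mu,\mu)$ and $\epsilon=r(\mu,\KG)$. Zhang's invariant, in the form given in \cite[\S4.1]{Zhang10} and \cite[\S2.3]{Faber}, is
\begin{equation}\label{Eq: phi}
 \varphi=\varphi(\agam)=\tfrac32A-\tfrac14(\epsilon+\ell).
\end{equation}
It is zero when $\Gamma$ is a point.

\section{Reducing Theorem~\ref{Thm: Main} to an Inequality for Graphs}\label{Sec: Reduction}

\subsection{Reduction Graphs}

Replacing $K$ by $K'$ multiplies all heights by $d$. We may therefore assume that $d=1$, and we write $f:X\to Y$ for the semistable minimal regular model.

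For $w\in Y(k)$, let $\agam_w$ be the dual graph of $f^{-1}(w)$, with edges of length $1$ and with $q$ recording the geometric genera of the components. By adjunction, the coefficient of its canonical divisor at a vertex is the degree of $\omega_{X/Y}$ on the corresponding component. These degrees are nonnegative and add up to $2g-2$, so $\agam_w$ is a pm-graph of genus $g$. Nodes of type $i$ correspond to edges of type $i$, whence
\begin{equation}\label{Eq: Nodes}
 \sum_{w}\ell_i(\agam_w)=\delta_i .
\end{equation}

\subsection{The Theorems of Zhang and Par\v{s}in}

Let $\omega_a^2$ be the self-intersection of the admissible dualizing sheaf of $C$. It equals $\omega_{X/Y}^2$ when $f$ is smooth.

\begin{thm}[Zhang, {\cite[Thm.~5.6]{Zhang93}, \cite[Cor.~1.3.2 and \S1.4]{Zhang10}}]\label{Thm: Zhang}
For every $D\in\Div^1(\alg C)$,
\[
 a'(D)\geq\frac{\omega_a^2}{4(g-1)},\qquad\text{and}\qquad
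 \omega_a^2\geq\frac{2g-2}{2g+1}\sum_{w\in Y(k)}\varphi(\agam_w).
\]
\end{thm}

\begin{thm}[Par\v{s}in, \cite{Parshin}]\label{Thm: Parshin}
If $f$ is smooth and $C$ is not constant, then $\omega_{X/Y}^2\geq12$.
\end{thm}

These two results give the last assertion of Theorem~\ref{Thm: Main}. Theorem~\ref{Thm: Zhang} also gives
\[
 a'(D)\geq\frac1{2(2g+1)}\sum_w\varphi(\agam_w).
\]
In view of \eqref{Eq: Nodes}, it remains to prove the following.

\begin{thm}\label{Thm: Graph}
Every pm-graph $\agam$ of genus $g\geq2$ satisfies
\[
 \varphi(\agam)\geq c(g)\,\ell_0(\agam)+\sum_{0<i\leq g/2}\frac{2i(g-i)}{g}\,\ell_i(\agam).
\]
\end{thm}

\section{Cutting the Graph at a Point}\label{Sec: Cut}

In this section $\agam$ has no bridges. Orient its edges. For $x$ in the interior of an edge $e$ running from $e^-$ to $e^+$, cut $\Gamma$ at $x$, with $x^\pm$ on the side of $e^\pm$. Let $t_x$ be the voltage on the cut graph when $x^-$ is held at $0$ and $x^+$ at $1$. The total current is $1/\rho(x)$, so
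\begin{equation}\label{Eq: Voltage}
 \Delta t_x=\frac{\delta_{x^+}-\delta_{x^-}}{\rho(x)} .
\end{equation}
Define
\[
 s(x,y)=\rho(x)\,t_x(y)\big(1-t_x(y)\big).
\]
This vanishes at $y=x^\pm$. Hence $s(x,\cdot)$ is a continuous function on $\Gamma$ itself, and $s(x,x)=0$. Finally, put
\begin{equation}\label{Eq: u}
 u=\tfrac14(\ell+\epsilon)-\tfrac12A .
\end{equation}

\begin{lem}\label{Lem: Key}
The following hold for $x$ interior to an edge and for every $y\in\Gamma$:
\[
 \textup{(a)}\ \ s(x,y)\leq r(x,y),\qquad
 \textup{(b)}\ \ s(\nu,y)=u,\qquad
 \textup{(c)}\ \ \int_\Gamma\big(\partial_y s(x,y)\big)^2dy=\frac{\rho(x)}3 .
\]
\end{lem}

\begin{proof}
Fix $y$ and make it a vertex. Let $x\neq y$ lie inside an edge $e$, at distance $z$ from $e^-$ along $e$, and abbreviate $\rho=\rho(x)$ and $t=t_x(y)$. The complement of the interior of $e$ is a connected network. By the usual circuit reduction, it is equivalent at the three terminals $e^-,e^+,y$ to a star whose arms have resistances $\alpha,\beta,\gamma\geq0$. This replaces $\Gamma$ by a circle of length $\rho=\ell(e)+\alpha+\beta$, with a tail of length $\gamma$ ending at $y$. The two arcs from $x$ to the foot of the tail have lengths $\alpha+z$ and $\rho-\alpha-z$. Therefore
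\begin{equation}\label{Eq: Star}
 t=\frac{\alpha+z}{\rho},\qquad r(x,y)=\rho\,t(1-t)+\gamma ,
\end{equation}
which proves (a).

Differentiating \eqref{Eq: Star} in $z$ gives $\partial_x r(x,y)=1-2t$, so $t(1-t)=\frac14-\frac14(\partial_xr)^2$. By \eqref{Eq: Green} and \eqref{Eq: Laplacian},
\[
 s(\nu,y)=\int_\Gamma t(1-t)\,dx=\frac\ell4-\frac14\int_\Gamma\big(\partial_xr(x,y)\big)^2dx=\frac\ell4-\frac12\,r(\mu_0,y).
\]
The function $r(\mu_0,\cdot)$ has Laplacian $2\mu_0-2\mu_0=0$. It is therefore constant, and equal to its average $r(\mu_0,\mu)$, which is $A-\epsilon/2$ by \eqref{Eq: mu}. This proves (b).

For (c), let $P$ be a polynomial with $P'(T)=(1-2T)^2$. Applying \eqref{Eq: Green} and \eqref{Eq: Voltage} on the cut graph, we get
\[
 \int(\partial_ys)^2\,dy=\rho^2\int (P\circ t_x)'\,t_x'\,dy=\rho\,\big(P(1)-P(0)\big)=\frac\rho3. \qedhere
\]
\end{proof}

\section{The Proof of Theorem~\ref{Thm: Graph}}\label{Sec: Proof}

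\subsection{Reduction to Graphs Without Bridges}

The contribution of a bridge was computed by Zhang \cite[\S\S4.3--4.4]{Zhang10}. We include a direct argument.

\begin{lem}\label{Lem: Bridge}
Contracting a bridge $e$ of type $i$, and adding the values of $q$ at its endpoints, decreases $\varphi$ by $\frac{2i(g-i)}g\,\ell(e)$.
\end{lem}

\begin{proof}
No current crosses $e$ when both terminals lie on one side of it. So on each side the function $\rho$ is the same whether it is computed in $\Gamma$, in $\Gamma/e$, or in that side alone. Since $\nu$ has mass $b_1$ on any graph, $\mu$ gives the two sides masses $i/g$ and $(g-i)/g$. Moreover, $\mu$ and $\KG$ push forward to the admissible measure and the canonical divisor of $\Gamma/e$.

The contraction lowers $r(x,y)$ by $\ell(e)$ when $x$ and $y$ lie on opposite sides, and preserves it when they lie on the same side. Hence $A$ decreases by $\frac{2i(g-i)}g\ell(e)$, while $\epsilon+\ell$ decreases by
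\[
 \left(\frac{(2i-1)(g-i)+(2g-2i-1)\,i}{g}+1\right)\ell(e)=\frac{4i(g-i)}g\,\ell(e).
\]
Now apply \eqref{Eq: phi}.
\end{proof}

Contracting a bridge changes neither the genus nor the types of the other edges. From now on we may thus assume that $\Gamma$ has no bridges and is not a point, and we must show that $\varphi\geq c(g)\ell$.

\subsection{Two Inequalities}

\begin{prop}\label{Prop: Two}
A pm-graph without bridges satisfies
\[
 g\epsilon\geq(2g-2)\,u\qquad\text{and}\qquad A\geq 2u-\frac\ell6 .
\]
\end{prop}

\begin{proof}
We have $g\mu\geq\nu$, and $\KG$ is effective of mass $2g-2$. So parts (a) and (b) of Lemma~\ref{Lem: Key} give
\[
 g\epsilon\geq r(\nu,\KG)\geq s(\nu,\KG)=(2g-2)\,u .
\]

For the second inequality, take $x\in\Gamma$ and set $h_x(y)=r(y,x)-r(y,\mu)$. Then $\Delta h_x=2\mu-2\delta_x$ by \eqref{Eq: Laplacian}, and \eqref{Eq: Green} gives
\[
 E(x):=\int_\Gamma (h_x')^2\,dy=4\,r(x,\mu)-2\,r(\mu,\mu).
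\]
If $x$ is interior to an edge, then \eqref{Eq: Green}, the equality $s(x,x)=0$, and Lemma~\ref{Lem: Key}(c) show that
\[
 0\leq\int_\Gamma\big(h_x'(y)-\partial_ys(x,y)\big)^2dy=E(x)-4\,s(x,\mu)+\frac{\rho(x)}3 .
\]
Integrate this against $\nu=dx/\rho(x)$. Using Lemma~\ref{Lem: Key}(b), and then $E\geq0$ and $\nu\leq g\mu$, we obtain
\[
 4u-\frac\ell3\leq\int E\,d\nu\leq g\int E\,d\mu=2A. \qedhere
\]
\end{proof}

\subsection{Conclusion of the Proof}

The definitions \eqref{Eq: phi} and \eqref{Eq: u} give
\[
 \varphi=\tfrac12(\ell+\epsilon)-3u=A-u .
\]
Inserting the two bounds of Proposition~\ref{Prop: Two} into these two expressions, we find
\begin{align}
 g\varphi&\geq\frac g2\,\ell-(2g+1)\,u,\label{Eq: First}\\
 \varphi&\geq u-\frac\ell6.\label{Eq: Second}
\end{align}
Add $2g+1$ times \eqref{Eq: Second} to \eqref{Eq: First}. The result is
\[
 (3g+1)\,\varphi\geq\frac{g-1}{6}\,\ell ,
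\]
which proves Theorem~\ref{Thm: Graph} for $g\geq3$.

For $g=2$, inequality \eqref{Eq: First} reads $2\varphi\geq\ell-5u$, so it suffices to show that $u\leq5\ell/27$. The computation is essentially Moriwaki's \cite{Moriwaki}. Write $\KG=\delta_p+\delta_{p'}$ and $R=r(p,p')$. There are no points of valence $1$, so we may take $\{p,p'\}$ as the vertex set. If $p=p'$, all edges are loops. If $p\neq p'$, both vertices have valence $3$, and since there is no bridge, $\Gamma$ consists of three edges joining them.

In either case, orient each edge $e$ from $p$ to $p'$. On $e$ we have $\ell(e)/\rho=1-R/\ell(e)$ by the parallel law, and $t_x(p)=z/\rho$ by \eqref{Eq: Star} with $\alpha=0$. Lemma~\ref{Lem: Key}(b) with $y=p$ gives
\[
 u=\sum_e\int_0^{\ell(e)}\frac z\rho\Big(1-\frac z\rho\Big)dz
  =\sum_e\left(\frac{\ell(e)}6+\frac R6-\frac{R^2}{3\,\ell(e)}\right).
\]
If $p=p'$, then $R=0$ and $u=\ell/6<5\ell/27$. Otherwise $1/R=\sum_e1/\ell(e)\geq9/\ell$, and so $u=(\ell+R)/6\leq5\ell/27$. This completes the proof of Theorem~\ref{Thm: Graph}, and with it the proofs of Theorems~\ref{Thm: Main} and~\ref{Thm: Imprecise}. \qed

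\begin{remark}\label{Rem: lambda}
Zhang's invariant $\lambda=\frac{g-1}{6(2g+1)}\varphi+\frac1{12}(\epsilon+\ell)$ satisfies
\[
 (8g+4)\lambda=g\ell+g\epsilon-(2g-2)u.
\]
The first inequality of Proposition~\ref{Prop: Two} is therefore the bound $\lambda\geq g\ell/(8g+4)$ for graphs without bridges, conjectured in \cite[Conj.~1.4.5]{Zhang10} and first proved in general in \cite{Cinkir}. In terms of the tau constant, the second inequality says that $\varphi+\tau\geq\ell/12$.
\end{remark}

\end{document}
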